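\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\lto}{\rightsquigarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Zero distributions of derivatives of sublinear order]{A classification of the limiting zero distributions of derivatives of sublinear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q_k$ be polynomials of degrees $n_k$ whose zero distributions converge to an arbitrary probability measure $\mu$ on $\C$, and let $1\le m_k=o(n_k)$. We determine all possible limiting zero distributions of the derivatives $q_k^{(m_k)}$. They are exactly the measures obtained from $\mu$ by inverse balayage into the domains where the Cauchy transform of $\mu$ vanishes identically. In particular, the limit is $\mu$ for every such sequence if and only if $\mu$ dominates no positive multiple of a harmonic measure of such a domain. This replaces sufficient conditions of Totik and of Henriksen, Petersen and Uhre, for derivatives of fixed order, by a necessary and sufficient condition valid in the optimal range of orders. We give applications to Julia sets and to polynomials with a few random roots.
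\end{abstract}
\maketitle

\section{Introduction}

Let $\cP$ be the set of Borel probability measures on $\C$, with weak convergence. For a polynomial $q$ with zeros $z_1,\dots,z_n$, listed with multiplicity, put $\mu_q=\frac1n\sum_j\delta_{z_j}$. Suppose that $\deg q_k\to\infty$ and $\mu_{q_k}\to\mu$. What are the possible limiting zero distributions of the derivatives of $q_k$? The example $z^n-1$ shows that the answer is not always $\mu$.

\subsection{Previous results}
Totik \cite{T} studied first derivatives for compactly supported $\mu$. He proved that the critical points again have distribution $\mu$ if $\mu$ gives no mass to the inner boundary of its support \cite[Theorem 1.6]{T}. The inner boundary contains the boundary of every bounded component of $\C\setminus\supp\mu$. He also gave examples where the two distributions differ, and showed that such examples are unstable.

Henriksen, Petersen and Uhre \cite{HPU1} say that $(q_k)$ \emph{centers} on a compact set $C$ if the zeros are uniformly bounded and each closed set disjoint from $C$ contains $O(1)$ zeros of $q_k$. They call a compactly supported $\mu$ \emph{noble} if the components of $\C\setminus\supp\mu$ can be split into two families $(U_i)$ and $(V_j)$, the first containing the unbounded component, so that the potential of $\mu$ is nonconstant on each $U_i$, $\mu(\bigcup_j\overline{V_j})=0$, and two further geometric conditions hold. Their main result, Theorem~B, says that if $\mu$ is noble, $\mu_{q_k}\to\mu$, and $(q_k)$ centers on $\C\setminus\bigcup_i U_i$, then $(q_k^{(m)})$ has the last two properties for every fixed $m$. In \cite{HPU2} they locate the individual zeros of $q_k^{(m)}$ off the support, again for fixed $m$. For the iterates of a polynomial not conjugate to a monomial, Okuyama \cite{O}, continuing \cite{OV}, proved that the zeros of derivatives of each fixed order equidistribute on the Julia set.

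Growing orders have been studied for polynomials with independent identically distributed roots, a model going back to \cite{PR,K}. After work of Angst, Nguyen and Poly \cite{ANP}, Zhu \cite{Z} proved in this model that derivatives of any order $o(n)$ almost surely have zero distribution $\mu$, for every law $\mu$. See also \cite{J}.

\subsection{The classification}
Let $\mu\in\cP$, with no assumption on its support or moments. A \emph{cavity} of $\mu$ is a component of $\C\setminus\supp\mu$ on which the Cauchy transform $\int(z-\zeta)^{-1}d\mu(\zeta)$ vanishes identically. Cavities are bounded and simply connected (Lemma~\ref{cav}). Let $F=F_\mu$ be their union. For $a\in F$, let $\omega_a$ be the harmonic measure at $a$ of the cavity containing $a$. The \emph{balayage} of a finite positive measure $\sigma$ on $F$ is $\hat\sigma=\int\omega_a\,d\sigma(a)$. Define
\[
\cL(\mu)=\{\mu-\hat\sigma+\sigma:\ \sigma\text{ is a finite positive measure on }F,\ \hat\sigma\le\mu\}\subset\cP .
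\]
Throughout, $(n_k)$ and $(m_k)$ are arbitrary sequences of integers with
\begin{equation}\label{orders}
1\le m_k<n_k,\qquad m_k/n_k\to0 .
\end{equation}

\begin{theorem}\label{main}
Let $\mu\in\cP$, and fix sequences as in \eqref{orders}.
\begin{enumerate}
\item[(a)] If $\deg q_k=n_k$ and $\mu_{q_k}\to\mu$, then the measures $\mu_{q_k^{(m_k)}}$ are tight, and all their limit points belong to $\cL(\mu)$.
\item[(b)] For every $\nu\in\cL(\mu)$ there are polynomials $q_k$ of degree $n_k$ such that $\mu_{q_k}\to\mu$, $\mu_{q_k^{(m_k)}}\to\nu$, and
\begin{equation}\label{near}
\max\{\dist(z,\supp\mu):q_k(z)=0\}\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

Thus the set of possible limits is the same for one derivative as for $o(n)$ derivatives. If $\supp\mu$ is compact, \eqref{near} implies that $(q_k)$ centers on it. So a centering hypothesis does not reduce the set of possible limits.

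Call $\mu$ \emph{rigid} if there are no $a\in F$ and $\eps>0$ with $\eps\omega_a\le\mu$.

\begin{theorem}\label{rigid}
Let $\mu\in\cP$, and fix sequences as in \eqref{orders}. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ is rigid.
\item[(ii)] $\mu_{q_k^{(m_k)}}\to\mu$ whenever $\deg q_k=n_k$ and $\mu_{q_k}\to\mu$.
\item[(iii)] $\mu_{q_k^{(m_k)}}\to\mu$ whenever $\deg q_k=n_k$, $\mu_{q_k}\to\mu$, and \eqref{near} holds.
\end{enumerate}
\end{theorem}

The cavities of a noble measure are among the $V_j$, and $\mu(\partial V_j)=0$, so noble measures are rigid. Theorem~\ref{rigid} therefore gives the convergence in Theorem~B of \cite{HPU1} without centering, without compact support, for all orders $o(n_k)$, and under the weakest possible condition on $\mu$. It also contains Totik's sufficient condition.

The other conclusion of Theorem~B is that centering passes to derivatives. We extend this to growing orders as well.

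\begin{theorem}\label{count}
Let $U$ be a component of $\C\setminus\supp\mu$ that is not a cavity, let $V\Subset U$ be a domain, and let $L\subset V$ be compact. There is $C=C(\mu,V,L)$ with the following property. Suppose that \eqref{orders} holds, $\deg q_k=n_k$, $\mu_{q_k}\to\mu$, and $q_k$ has $N_k$ zeros in $V$. Then for all large $k$, the polynomial $q_k^{(m_k)}$ has at most $C(m_k+N_k)$ zeros in $L$.
\end{theorem}

\subsection{Two applications}
\begin{corollary}\label{dyn}
Let $f$ be a polynomial of degree $d\ge2$. The equilibrium measure $\mu_f$ of its Julia set is rigid if and only if $f$ is not affinely conjugate to $z^d$. In the rigid case, the zeros of $(f^{\circ k})^{(m_k)}$ have limiting distribution $\mu_f$ whenever $m_k=o(d^k)$.
\end{corollary}

This extends \cite[Theorem 1]{O} from fixed orders to all orders $o(d^k)$, and from iterates to every sequence with zero distribution $\mu_f$. For $f=z^2+c$ with $c\neq0$ small, the Julia set is a Jordan curve that bounds a cavity. Then $\mu_f$ is rigid, although it is not noble and all its mass lies on the inner boundary.

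For a measure that is not rigid, a small amount of randomness restores convergence.

\begin{theorem}\label{random}
Let $\mu\in\cP$, and let $m_n\ge1$ and $\ell_n\le n$ satisfy $m_n+\log n=o(\ell_n)$. Let
\[
q_n(z)=r_n(z)\prod_{j=1}^{\ell_n}(z-\xi_{n,j}),
\]
where $r_n$ is a deterministic or random polynomial of degree $n-\ell_n$, and $\xi_{n,1},\dots,\xi_{n,\ell_n}$ are i.i.d.\ with law $\mu$ and independent of $r_n$. If $\mu_{q_n}\to\mu$ almost surely, then $\mu_{q_n^{(m_n)}}\to\mu$ almost surely.
\end{theorem}

The case $\ell_n=n$ is Zhu's theorem. What is new is that a vanishing proportion of random roots is enough.

\subsection{Examples and sharpness}
(1) A measure is rigid if its potential is nowhere locally constant, or if it gives no mass to the boundary of any cavity. Every sum of an atomic measure and a measure absolutely continuous with respect to area is also rigid. Indeed, $\omega_a$ has no atoms and is singular with respect to area \cite{M}.

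(2) Let $\mu$ be uniform on the unit circle. Comparing Fourier coefficients shows that $\cL(\mu)$ consists of all probability measures $\nu$ on the closed unit disc with $\int z^jd\nu=0$ for every $j\ge1$.

(3) The range $m_k=o(n_k)$ is optimal. Let $q$ have degree $n$ and real zeros, and let $E_j$ be the $j$th elementary symmetric function of the zeros divided by $\binom nj$. Differentiation preserves $E_1$ and $E_2$, and $\mu_q$ has variance $(n-1)(E_1^2-E_2)$. So $m$ differentiations multiply the variance by $(n-m-1)/(n-1)$. The zero distributions of $(z-1)^{\lfloor n/2\rfloor}(z+1)^{\lceil n/2\rceil}$ converge to the rigid measure $\frac12(\delta_1+\delta_{-1})$. Those of the $m$th derivatives are supported in $[-1,1]$, so they can have the same limit only if $m/n\to0$.

\subsection{Method}
It is standard to compare the limiting potentials $v$ of $q_k$ and $u\le v$ of $q_k^{(m_k)}$, and to apply Hartogs' lemma on $\{u<v\}$; see \cite{OV,O,Z}. Zhu \cite{Z} also compares $q_k$ with its Taylor polynomial of degree less than $m_k$, to exclude $u\equiv-\infty$. We make that comparison locally and find that $v$ is \emph{constant} near every point where $u<v$. For the converse, we use Hermite's interpolation formula to add a different constant to a polynomial in each cavity, up to a negligible error.

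\section{Preliminaries}

We write $B(z,r)$ for a closed disc and $q^{[m]}=q^{(m)}/m!$. ``Almost everywhere'' and ``in measure'' refer to area. We use three standard facts.
\begin{enumerate}
\item[(S1)] An inequality between two subharmonic functions that holds a.e.\ holds everywhere.
\item[(S2)] If $h_k\to h$ in $\Lloc$, with all functions subharmonic, then $\limsup_k\max_Kh_k\le\max_Kh$ for every compact $K$ (Hartogs' lemma, \cite[Theorem 4.1.9]{H}).
\item[(S3)] If $D$ is a domain and $h$ is subharmonic near $z\in\partial D$, then $h(z)=\limsup_{D\ni z'\to z}h(z')$ \cite[Theorem 3.8.3]{R}.
\end{enumerate}
Let $f$ be holomorphic near $B=B(z,r)$, and let $T$ be its Taylor polynomial at $z$ of degree less than $m$. Cauchy's estimate and the integral form of Taylor's remainder give
\begin{equation}\label{CT}
|f^{[m]}(z)|\le r^{-m}\max_B|f|,\qquad \max_B|f-T|\le r^m\max_B|f^{[m]}| .
\end{equation}

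\subsection{Potentials}
For a finite positive measure $\lambda$ on the Riemann sphere $\Ch$, put
\[
p_\lambda(z)=\int\kappa(z,\zeta)\,d\lambda(\zeta),\qquad
\kappa(z,\zeta)=\log\frac{|z-\zeta|}{\sqrt{1+|\zeta|^2}},\qquad\kappa(z,\infty)=0 .
\]
We have $\kappa(z,\zeta)\le\frac12\log(1+|z|^2)$, and $\zeta\mapsto\kappa(\cdot,\zeta)$ is continuous from $\Ch$ to $L^1(B)$ for every disc $B$. Hence $p_\lambda$ is subharmonic and locally integrable, with $\Delta p_\lambda=2\pi\lambda|_\C$. Moreover, weak convergence $\lambda_k\to\lambda$ on $\Ch$ implies $p_{\lambda_k}\to p_\lambda$ in $\Lloc$, as one sees by approximating this continuous map uniformly with a partition of unity. Potentials of probability measures are bounded in $\Lloc$ and locally uniformly bounded above. For each nonconstant polynomial $P$ there is a real constant $c(P)$ with
\begin{equation}\label{fact}
\log|P|=c(P)+(\deg P)\,p_{\mu_P}.
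\end{equation}

We write $P_k\lto h$ if $n_k^{-1}\log|P_k|\to h$ locally in measure.

\begin{lemma}\label{conv}
Suppose that $\deg P_k/n_k\to1$ and $P_k\lto h$, where $h\in\Lloc$ and $\lambda=\frac1{2\pi}\Delta h\in\cP$. Then $\mu_{P_k}\to\lambda$, and $n_k^{-1}\log|P_k|\to h$ in $\Lloc$.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which $\mu_{P_k}\to\lambda'$ on $\Ch$ and $c(P_k)/n_k\to c\in[-\infty,\infty]$. By \eqref{fact}, $c$ is finite, $h=p_{\lambda'}+c$ a.e., and the convergence holds in $\Lloc$. Thus $\lambda'|_\C=\lambda$. Both $\lambda$ and $\lambda'$ have mass one, so they are equal.
\end{proof}

\subsection{Cavities}
Off $\supp\mu$, the function $p_\mu$ is harmonic and $2\partial p_\mu/\partial z$ is the Cauchy transform of $\mu$. By the identity theorem,
\begin{equation}\label{flat}
F=\{z:\ p_\mu\text{ is constant in a neighborhood of }z\}.
\end{equation}
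Note that $\mu(F)=0$. Also $\partial D\subset\supp\mu\subset\C\setminus F$ for each cavity $D$.

\begin{lemma}\label{cav}
Every cavity $D$ is bounded and simply connected.
\end{lemma}

\begin{proof}
Let $p_\mu=c$ on $D$. There is an absolute constant $C_0$ such that
\[
\frac1R\int_R^{2R}\log|r-s|\,dr\ge\log\max(R,s)-C_0\qquad(R\ge1,\ s\ge0).
\]
Indeed, the left side is always at least $\log(R/2)-1$, and it is at least $\log(s/2)$ if $s>4R$. If $D$ were unbounded, it would meet every large circle $|z|=r$. Using $|z-\zeta|\ge\bigl|r-|\zeta|\bigr|$ and averaging over $r\in[R,2R]$, we would get
\[
c\ge\int\log\frac{\max(R,|\zeta|)}{\sqrt{1+|\zeta|^2}}\,d\mu(\zeta)-C_0
\]
for all large $R$. The right side tends to $+\infty$ by monotone convergence, a contradiction.

If $\gamma\subset D$ is a Jordan curve, then $p_\mu\le c$ inside $\gamma$, with equality near $\gamma$. By the maximum principle, $p_\mu=c$ throughout the inside of $\gamma$, which therefore lies in $D$.
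\end{proof}

Let $g(z,a)$ be the Green function of $D$ if $z$ and $a$ lie in the same cavity $D$, and let $g(z,a)=0$ otherwise. For $a$ in a cavity $D$ and every $z\ne a$,
\begin{equation}\label{green}
\int\log|z-\xi|\,d\omega_a(\xi)=\log|z-a|+g(z,a).
\end{equation}
For $z\in D$ this is the usual formula for the Green function. For $z\notin\overline D$ it is the reproducing property of $\omega_a$. For $z\in\partial D$ it follows from (S3), because the Green function of a bounded simply connected domain tends to $0$ at the boundary.

For a finite positive measure $\sigma$ on $F$, put $G\sigma(z)=\int g(z,a)\,d\sigma(a)$. By \eqref{green}, $\Delta g(\cdot,a)=2\pi(\omega_a-\delta_a)$. So Fubini's theorem gives
\begin{equation}\label{lap}
\Delta G\sigma=2\pi(\hat\sigma-\sigma)\qquad\text{if }G\sigma\in\Lloc .
\end{equation}
Now let $\lambda$ be a probability measure on $\Ch$, and let $a\in F$ satisfy $p_\lambda(a)>-\infty$. Since $\kappa$ is bounded above on $\partial D\times\Ch$, Fubini's theorem and \eqref{green} also give
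\begin{equation}\label{PJ}
\int p_\lambda\,d\omega_a=p_\lambda(a)+G(\lambda|_F)(a).
\end{equation}

\section{Proof of Theorem \ref{main}(a)}

By \eqref{fact}, we may multiply the $q_k$ by constants so that $q_k\lto p_\mu$. It therefore suffices to prove the following.

\begin{proposition}\label{prop}
Let $\mu\in\cP$, $\deg q_k=n_k$, and $q_k\lto v:=p_\mu$. Every subsequence has a further subsequence along which
\[
q_k^{[m_k]}\lto v-G\sigma\qquad\text{and}\qquad\mu_{q_k^{(m_k)}}\to\nu=\mu-\hat\sigma+\sigma,
\]
where $\sigma=\nu|_F$ and $\hat\sigma\le\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: an upper bound.} Put $u_k=n_k^{-1}\log|q_k^{[m_k]}|$. By Lemma~\ref{conv}, \eqref{CT}, (S2) and \eqref{orders}, we have $\limsup_k u_k(z)\le\max_{B(z,r)}v$ for every $r>0$. Letting $r\to0$ gives
\begin{equation}\label{upper}
\limsup_k u_k(z)\le v(z)\qquad(z\in\C).
\end{equation}
Pass to a subsequence along which $\mu_{q_k^{(m_k)}}\to\nu$ on $\Ch$ and $c(q_k^{[m_k]})/n_k\to c\in[-\infty,\infty]$. By \eqref{fact} and \eqref{upper}, $c<\infty$. Put $u=p_\nu+c$. If $c$ is finite, then $u_k\to u$ in $\Lloc$. If $c=-\infty$, then $u\equiv-\infty$ and $u_k\to-\infty$ locally uniformly. In both cases $u\le v$ everywhere, by \eqref{upper} and (S1).

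\emph{Step 2: $u=v$ outside $F$.} Suppose that $u(z_0)<t<v(z_0)$ for a real number $t$. By upper semicontinuity, $\max_Bu<t$ on some disc $B=B(z_0,r)$ with $0<r\le1$. By (S2), or trivially if $c=-\infty$, we have $|q_k^{[m_k]}|\le e^{tn_k}$ on $B$ for large $k$. Let $T_k$ be the Taylor polynomial of $q_k$ at $z_0$ of degree less than $m_k$. By \eqref{CT},
\begin{equation}\label{taylor}
|q_k-T_k|\le e^{tn_k}\qquad\text{on }B .
\end{equation}
Since $\deg T_k=o(n_k)$, formula \eqref{fact} shows that, along a further subsequence, $n_k^{-1}\log|T_k|$ converges a.e.\ to a \emph{constant} $b\in[-\infty,\infty]$. This is also clear if infinitely many $T_k$ are constant or zero. We may assume that $n_k^{-1}\log|q_k|\to v$ a.e.\ as well.

If $b\le t$, then \eqref{taylor} gives $v\le t$ a.e.\ on $B$. By (S1) this contradicts $v(z_0)>t$. So $b>t$, and now \eqref{taylor} gives $v=b$ a.e.\ on $B$. Hence $b$ is finite, $v$ is constant near $z_0$ by (S1), and $z_0\in F$ by \eqref{flat}.

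\emph{Step 3: $c$ is finite.} Otherwise, Step 2 shows that every point where $v$ is finite lies in $F$. In particular there is a cavity $D$. By (S3), $v$ is finite on the nonempty set $\partial D$. This set is disjoint from $F$, a contradiction.

\emph{Step 4: identification of $\nu$.} Put $\sigma=\nu|_F$. By Step 2, $u=v$ on the boundary of every cavity. Apply \eqref{PJ} to $\mu$ and to $\nu$. For a.e.\ $a\in F$ we get
\[
v(a)=\int v\,d\omega_a=\int u\,d\omega_a=u(a)+G\sigma(a).
\]
Outside $F$ we have $u=v$ and $G\sigma=0$. Thus $G\sigma=v-u$ a.e.\ in $\C$, and \eqref{lap} gives
\[
\nu|_\C=\mu-\hat\sigma+\sigma .
\]
The right side has total mass one. So $\nu(\{\infty\})=0$, and the convergence to $\nu$ takes place in $\cP$. Finally, $\mu-\hat\sigma=\nu|_{\C\setminus F}\ge0$.
\end{proof}

\section{Proof of Theorem \ref{main}(b)}

Let $\nu=\mu-\hat\sigma+\sigma\in\cL(\mu)$, and let $d_*$ be a metric for weak convergence on $\cP$. For a polynomial $q$ of degree $n_k$, put
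\[
e_k(q)=d_*(\mu_q,\mu)+d_*(\mu_{q^{(m_k)}},\nu)+\max_{q(z)=0}\dist(z,\supp\mu).
\]
We must prove that $\inf_qe_k(q)\to0$.

Restricting $\sigma$ to a large compact subset of $F$ preserves $\hat\sigma\le\mu$, and changes $\nu$ arbitrarily little in total variation. So we may assume that $\sigma$ has compact support in $F$. Let $D_1,\dots,D_s$ be the cavities that meet $\supp\sigma$; we allow $s=0$. Put $v=p_\mu$, let $c_j$ be the value of $v$ on $D_j$, and put $w=G\sigma$. The function $w$ is positive and superharmonic in each $D_j$, tends to $0$ at $\partial D_j$, and vanishes outside $\bigcup_j D_j$. Integrating \eqref{green} against $\sigma$ shows that there is a function $u=p_\nu+\text{const}$ with
\[
u=v-w\quad\text{a.e.\ in }\C .
\]
By (S1), $u=c_j-w$ everywhere in $D_j$.

\emph{Step 1: an auxiliary sequence.} We claim that there are polynomials $Q_k$ of degree $n_k$, with all zeros in $\supp\nu$, such that
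\begin{equation}\label{Q}
Q_k\lto u\qquad\text{and}\qquad Q_k^{[m_k]}\lto u .
\end{equation}
Let $\lambda\in\cP$ be supported on a finite subset of $\supp\nu$. Take polynomials of degree $n_k$ with a zero of multiplicity $n_k\lambda(\{x\})+O(1)$ at each atom $x$ of $\lambda$, and no other zeros. Taking $m_k$ derivatives lowers each multiplicity by at most $m_k=o(n_k)$. So these polynomials and their $m_k$th derivatives both have limiting zero distribution $\lambda$. Since such measures $\lambda$ approximate $\nu$, a diagonal choice gives $Q_k$ with $\mu_{Q_k}\to\nu$ and $\mu_{Q_k^{(m_k)}}\to\nu$. Multiply $Q_k$ by a constant so that $Q_k\lto u$. Now apply Proposition~\ref{prop} with $\nu$ in place of $\mu$; the additive constant in $u$ is immaterial. The measure playing the role of $\sigma$ there is $\nu|_{F_\nu}=0$. This proves \eqref{Q}.

By Lemma~\ref{conv}, the convergence in \eqref{Q} holds in $\Lloc$. Since $\supp\nu\subset\supp\mu\cup\supp\sigma$, the functions $n_k^{-1}\log|Q_k|$ are harmonic in $D_j\setminus\supp\sigma$. So they converge to $u$ locally uniformly there.

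\emph{Step 2: the construction.} Fix $\eta>0$, and let
\[
K=\bigcup_j\{z\in D_j:\dist(z,\partial D_j)\ge\eta\}.
\]
This set is compact and $\inf_Kw>0$. Choose $0<\eps<\inf_Kw$ such that $\{w=\eps\}$ has area zero. The last condition excludes only countably many values of $\eps$.

Put $b_{k,j}=e^{n_k(c_j-\eps)}$. Let $R_{k,j}$ be the sum of the principal parts of $b_{k,j}/Q_k$ at its poles in $D_j$, and define
\[
q_k=Q_k\Bigl(1+\sum_{j=1}^sR_{k,j}\Bigr).
\]
This is a polynomial. Its degree is exactly $n_k$, because each $R_{k,j}$ vanishes at infinity.

Using a Riemann map of $D_j$, choose a smooth, positively oriented Jordan curve $\Gamma_j\subset D_j$ whose inside $W_j$ contains $D_j\cap\supp\sigma$, and such that $w<\eps/2$ on $D_j\setminus W_j$. Put $\Gamma=\bigcup_j\Gamma_j$. For large $k$, uniformly on $\Gamma_j$,
\[
|b_{k,j}/Q_k|=e^{n_k(w-\eps+o(1))}\le e^{-\eps n_k/2}.
\]
Hence, for $z\notin\Gamma$, the function
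\[
H_k(z)=\sum_j\frac1{2\pi i}\int_{\Gamma_j}\frac{b_{k,j}}{Q_k(\zeta)}\,\frac{d\zeta}{z-\zeta}
\]
satisfies
\begin{equation}\label{Hk}
|H_k(z)|\le\frac{\operatorname{length}(\Gamma)}{2\pi\dist(z,\Gamma)}\,e^{-\eps n_k/2}.
\end{equation}
By the residue theorem, the $j$th term of $H_k$ equals $R_{k,j}$ outside $\overline{W_j}$, and equals $R_{k,j}-b_{k,j}/Q_k$ in $W_j$. Therefore
\begin{equation}\label{rep}
q_k=\begin{cases}
Q_k(1+H_k)+b_{k,j}&\text{in }W_j,\\
Q_k(1+H_k)&\text{outside }\bigcup_j\overline{W_j}.
\end{cases}
\end{equation}

\emph{Step 3: the zero distribution of $q_k$.} We have $H_k\to0$ off $\Gamma$, and $u\neq c_j-\eps$ a.e.\ in $W_j$. By \eqref{Q} and \eqref{rep}, $n_k^{-1}\log|q_k|$ converges locally in measure to $\max(u,c_j-\eps)$ in $W_j$, and to $u$ outside $\bigcup_j W_j$. On the latter set $w<\eps$. Thus
\[
q_k\lto v_\eps:=\max(u,v-\eps).
\]
The function $v_\eps$ is subharmonic, and $v-v_\eps=\min(w,\eps)$ a.e. This difference has compact support and is bounded by $\eps$. So $\mu_\eps=\frac1{2\pi}\Delta v_\eps$ is a probability measure, and $\mu_\eps\to\mu$ as $\eps\to0$, in distributions and hence weakly. By Lemma~\ref{conv}, $\mu_{q_k}\to\mu_\eps$.

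\emph{Step 4: the zero distribution of the derivative.} Since $m_k\ge1$, differentiation removes the constants in \eqref{rep}:
\[
q_k^{[m_k]}=Q_k^{[m_k]}+(Q_kH_k)^{[m_k]}\qquad\text{off }\Gamma .
\]
Apply \eqref{CT}, (S2) and \eqref{Hk} on a small disc about $z\notin\Gamma$, and then let its radius tend to $0$. This gives
\[
\limsup_k n_k^{-1}\log\bigl|(Q_kH_k)^{[m_k]}(z)\bigr|\le u(z)-\eps/2 .
\]
Since $u$ is finite a.e., \eqref{Q} now implies $q_k^{[m_k]}\lto u$. By Lemma~\ref{conv}, $\mu_{q_k^{(m_k)}}\to\nu$.

\emph{Step 5: the location of the zeros.} The polynomial $q_k$ does not depend on the curves $\Gamma_j$. Take two disjoint systems of such curves. There is $\delta>0$ such that every point of $\C$ has distance at least $\delta$ from one of the two systems. So for all large $k$ and every $z\in\C$, formula \eqref{rep} holds at $z$ for one of the systems with $|H_k(z)|\le1/2$.

Let $q_k(z)=0$, and use such a system. If $z$ lies in no $W_j$, then $Q_k(z)=0$ and $z\notin\supp\sigma$, so $z\in\supp\mu$. If $z\in W_j$, then $|Q_k(z)|\ge\frac23b_{k,j}$. On the other hand, $u\le c_j-\inf_Kw<c_j-\eps$ on $K\cap D_j$. By (S2), $|Q_k|\le\frac12b_{k,j}$ on $K\cap D_j$ for large $k$. Hence $z\notin K$, so $z$ is within $\eta$ of $\partial D_j\subset\supp\mu$.

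Steps 3--5 give $\limsup_k\inf_qe_k(q)\le d_*(\mu_\eps,\mu)+\eta$. Let $\eps\to0$ and then $\eta\to0$. \qed

\section{Rigidity}

Let $F^*$ be the set of $a\in F$ such that $\eps\omega_a\le\mu$ for some $\eps>0$. By Harnack's inequality, $F^*$ is a union of cavities. Moreover,
\begin{equation}\label{star}
\hat\sigma\le\mu\quad\Longrightarrow\quad\sigma(F\setminus F^*)=0 .
\end{equation}
To see this, suppose that $\sigma(D)>0$ for a cavity $D$. Choose $a\in D$ and a compact set $K\subset D$ with $\sigma(K)>0$. Harnack's inequality gives $c>0$ such that $\omega_b\ge c\,\omega_a$ for all $b\in K$. So $c\,\sigma(K)\,\omega_a\le\hat\sigma\le\mu$, and $D\subset F^*$.

\begin{proof}[Proof of Theorem \ref{rigid}]
If $\mu$ is rigid, then $F^*=\emptyset$, and \eqref{star} gives $\cL(\mu)=\{\mu\}$. So (ii) follows from Theorem~\ref{main}(a). Clearly (ii) implies (iii). If $\mu$ is not rigid, choose $a$ and $\eps$ with $\eps\omega_a\le\mu$. Then $\mu-\eps\omega_a+\eps\delta_a$ belongs to $\cL(\mu)$ and differs from $\mu$. By Theorem~\ref{main}(b), (iii) fails.
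\end{proof}

\begin{proof}[Proof of Corollary \ref{dyn}]
We use three classical facts; see \cite{B} and \cite[\S6.5]{R}. The measure $\mu_f$ is $f$-invariant and strongly mixing. The Green function $g_f=p_{\mu_f}+\text{const}$ of the basin of infinity satisfies $g_f\circ f=d\cdot g_f$. Finally, $\mu_{f^{\circ k}}\to\mu_f$ if $f$ is not affinely conjugate to $z^d$.

If $f$ is conjugate to $z^d$, then $\mu_f$ is uniform on a circle and is not rigid. Conversely, suppose that $\eps\omega_a\le\mu_f$. Then $\omega_a=\rho\,\mu_f$ with $\rho$ bounded and $\int\rho\,d\mu_f=1$. For every polynomial $\varphi$, the reproducing property of $\omega_a$ and mixing give
\[
\varphi(f^{\circ k}(a))=\int(\varphi\circ f^{\circ k})\,\rho\,d\mu_f\longrightarrow\int\varphi\,d\mu_f .
\]
Taking $\varphi(z)=z$ shows that $f^{\circ k}(a)$ converges to some $b\in\C$. Taking $\varphi(z)=(z-b)^j$ then gives $\int(z-b)^jd\mu_f=0$ for all $j\ge1$. Expanding the logarithmic kernel, we get $g_f(z)=\log|z-b|+\text{const}$ for large $|z|$. By the functional equation, $(f(z)-b)/(z-b)^d$ has constant modulus for large $|z|$, so it is constant. Hence $f$ is affinely conjugate to $z^d$.

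The last assertion of the corollary follows from Theorem~\ref{rigid}.
\end{proof}

\section{Counting zeros off the support}

\begin{proof}[Proof of Theorem \ref{count}]
Normalize so that $q_k\lto v=p_\mu$. We drop the index $k$, which is assumed large. Constants denoted by $C$ depend only on $\mu$, $V$ and $L$.

Write $q=AP$, where $A$ is the monic polynomial of degree $N$ formed from the zeros of $q$ in $V$. Since $\mu(\overline V)=0$, we have $N=o(n)$, and so $n^{-1}\log|A|\to0$ in $\Lloc$. The functions $h=n^{-1}\log|P|$ are harmonic in $V$ and converge to $v$ in $\Lloc$. Hence they converge locally uniformly in $V$, together with their derivatives.

Fix a domain $V'$ with $L\subset V'\Subset V$. Since $U$ is not a cavity, there is a closed disc $B_0\subset V'$, of radius $\rho>0$, on which $|\nabla v|\ge\gamma>0$. Since $A$ is monic, there is $z_0\in B_0$, depending on $k$, with $|A(z_0)|\ge\rho^N$. Put
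\[
s=m+N,\qquad r=\frac{s\log10}{\gamma n},\qquad\varphi=\frac{r^mq^{[m]}}{P}.
\]
Then $r\to0$, and $\varphi$ is holomorphic in $V$ with the same zeros there as $q^{(m)}$. We have $|\nabla h|\le C$ on a fixed neighborhood of $\overline{V'}$. So \eqref{CT} gives
\begin{equation}\label{phiup}
|\varphi|\le(\diam V)^Ne^{Cnr}\le e^{Cs}\qquad\text{on }V'.
\end{equation}

Next we find a point where $\varphi$ is not too small. We use the elementary inequality
\begin{equation}\label{bern}
\max_{B(x,5r)}|S|\le5^{\deg S}\max_{B(x,r)}|S|
\end{equation}
for polynomials $S$. Let $z_1$ be the point at distance $4r$ from $z_0$ in the direction of $\nabla v(z_0)$. Uniformly on $B(z_0,5r)$,
\[
h(z)=h(z_0)+\langle\nabla v(z_0),z-z_0\rangle+o(r).
\]
It follows that
\[
\min_{B(z_1,r)}|P|\ge e^{\gamma nr}\max_{B(z_0,r)}|P|=10^s\max_{B(z_0,r)}|P| .
\]
Since $B(z_0,r)\subset B(z_1,5r)$, inequality \eqref{bern} gives $\max_{B(z_1,r)}|A|\ge5^{-N}\max_{B(z_0,r)}|A|$. Write $M(t)=\max_{B(z_0,t)}|q|$. Since $B(z_1,r)\subset B(z_0,5r)$, we obtain
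\[
M(5r)\ge10^s5^{-N}M(r)\ge2\cdot5^mM(r).
\]
Put $X=(5r)^m\max_{B(z_0,5r)}|q^{[m]}|$. By \eqref{CT}, $q$ differs by at most $X$ on $B(z_0,5r)$ from a polynomial of degree less than $m$. Applying \eqref{bern} to that polynomial gives
\[
M(5r)\le5^m(M(r)+X)+X .
\]
The last two displays imply $X\ge M(r)/2\ge\rho^N|P(z_0)|/2$. Also $|P|\le e^{Cs}|P(z_0)|$ on $B(z_0,5r)$. So there is $z_2\in B(z_0,5r)$ with
\begin{equation}\label{philow}
|\varphi(z_2)|\ge e^{-Cs}.
\end{equation}

Let $g_{V'}$ be the Green function of $V'$. By the Poisson--Jensen inequality, \eqref{phiup} and \eqref{philow},
\[
\sum_{\zeta\in L,\ \varphi(\zeta)=0}g_{V'}(z_2,\zeta)\le\log\sup_{V'}|\varphi|-\log|\varphi(z_2)|\le Cs ,
\]
where zeros are counted with multiplicity. The point $z_2$ stays in a fixed compact subset of $V'$. So each term of the sum is bounded below by a fixed positive constant, and the theorem follows.
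\end{proof}

To recover the centering assertion in Theorem~B of \cite{HPU1}, fix $m$ and suppose that $(q_k)$ centers on $\C\setminus\bigcup_iU_i$. By the Gauss--Lucas theorem, the zeros of $q_k^{(m)}$ are uniformly bounded. So it suffices to count them in compact subsets of $\bigcup_iU_i$. Such a set meets only finitely many $U_i$, and Theorem~\ref{count} applies in each of them with $N_k=O(1)$.

\section{Proof of Theorem \ref{random}}

By \eqref{star}, we need a lower bound for the derivative only at points of $F^*$. At such points $\mu$ contains a multiple of harmonic measure, which is regular enough for a direct estimate. The splitting of $\mu$ and the induction over the variables below follow \cite{ANP}.

Put $S_n=q_n^{[m_n]}/q_n$. Fix $a\in F^*$ such that almost surely $q_n(a)\ne0$ for all $n$. By Fubini's theorem, a.e.\ $a\in F^*$ has this property. Let $D$ be the cavity containing $a$, and choose $0<\eps<1$ with $\eps\omega_a\le\mu$.

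Since $D$ is simply connected, Beurling's estimate \cite[\S III.9]{GM} gives $\omega_a(B(x,r))\le C_ar^{1/2}$ for all $x\in\C$ and $r>0$. The map $\xi\mapsto1/(a-\xi)$ is bi-Lipschitz on $\partial D$. So if $\xi$ has law $\omega_a$, then the law of $Y=1/(a-\xi)$ satisfies a bound of the same form. Hence
\[
\Lambda:=\sup_{y\in\C}\mathbb E|Y-y|^{-1/4}<\infty .
\]
Let $Y_1,\dots,Y_m$ be independent copies of $Y$. Let $\Phi$ be a polynomial in them that is affine in each variable, and in which $Y_1\cdots Y_m$ has coefficient $1$. Then
\begin{equation}\label{mom}
\mathbb E|\Phi|^{-1/4}\le\Lambda^m .
\end{equation}
Indeed, write $\Phi=Y_m\Phi_1+\Phi_0$, where $\Phi_0$ and $\Phi_1$ do not involve $Y_m$. The expectation over $Y_m$ is at most $\Lambda|\Phi_1|^{-1/4}$. Since $\Phi_1$ is a polynomial of the same kind in $m-1$ variables, \eqref{mom} follows by induction.

For fixed $n$, generate each $\xi_{n,j}$ as follows. Mark it with probability $\eps$. Sample it from $\omega_a$ if it is marked, and from $(\mu-\eps\omega_a)/(1-\eps)$ otherwise. For large $n$, Chernoff's bound shows that at least $m_n$ roots are marked, except with probability at most $e^{-\eps\ell_n/8}$. On this event, condition on the marks, on $r_n$, and on all the $\xi_{n,j}$ except the first $m_n$ marked ones.

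The number $S_n(a)$ is the $m_n$th elementary symmetric function of the numbers $1/(a-z)$, where $z$ runs over the zeros of $q_n$. Conditionally, it is therefore a polynomial $\Phi$ as above. By \eqref{mom} and Markov's inequality, for every $\delta>0$ and large $n$,
\[
\mathbb P\bigl(|S_n(a)|\le e^{-\delta n}\bigr)\le e^{-\eps\ell_n/8}+\Lambda^{m_n}e^{-\delta n/4}.
\]
The right side is summable, because $\log n=o(\ell_n)$ and $m_n=o(n)$. By the Borel--Cantelli lemma and Fubini's theorem, almost surely
\[
\liminf_n n^{-1}\log|S_n(a)|\ge0\qquad\text{for a.e.\ }a\in F^* .
\]

Fix an outcome for which this holds and $\mu_{q_n}\to\mu$. Multiplying $q_n$ by a constant does not change $S_n$, so we may apply Proposition~\ref{prop}. Along any subsequence that it provides, $n^{-1}\log|S_n|\to-G\sigma$ locally in measure. Hence $G\sigma=0$ a.e.\ on $F^*$, which forces $\sigma(F^*)=0$. By \eqref{star}, $\sigma=0$, so the limit along that subsequence is $\mu$. Thus the whole sequence converges to $\mu$. \qed

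\begin{thebibliography}{HPU2}

\bibitem[ANP]{ANP} J.~Angst, O.~Nguyen and G.~Poly, \emph{Convergence of higher derivatives of random polynomials with independent roots}, arXiv:2601.01212.

\bibitem[B]{B} H.~Brolin, \emph{Invariant sets under iteration of rational functions}, Ark. Mat. \textbf{6} (1965), 103--144.

\bibitem[GM]{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem[HPU1]{HPU1} C.~Henriksen, C.~L.~Petersen and E.~Uhre, \emph{Zero distributions of derivatives of polynomial families centering on a set}, arXiv:2312.14519.

\bibitem[HPU2]{HPU2} C.~Henriksen, C.~L.~Petersen and E.~Uhre, \emph{Roots of polynomial sequences in root-sparse regions}, arXiv:2501.05203.

\bibitem[H]{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[J]{J} J.~Jalowy, \emph{Heat flow and repeated differentiation of polynomials with i.i.d.\ roots}, arXiv:2609.24867.

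\bibitem[K]{K} Z.~Kabluchko, \emph{Critical points of random polynomials with independent identically distributed roots}, Proc. Amer. Math. Soc. \textbf{143} (2015), 695--702.

\bibitem[M]{M} N.~G.~Makarov, \emph{On the distortion of boundary sets under conformal mappings}, Proc. London Math. Soc. (3) \textbf{51} (1985), 369--384.

\bibitem[O]{O} Y.~Okuyama, \emph{Equidistribution of the zeros of higher order derivatives in polynomial dynamics}, arXiv:2309.03296.

\bibitem[OV]{OV} Y.~Okuyama and G.~Vigny, \emph{Value distribution of derivatives in polynomial dynamics}, arXiv:1904.06858.

\bibitem[PR]{PR} R.~Pemantle and I.~Rivin, \emph{The distribution of zeros of the derivative of a random polynomial}, arXiv:1109.5975.

\bibitem[R]{R} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem[T]{T} V.~Totik, \emph{Distribution of critical points of polynomials}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2407--2428.

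\bibitem[Z]{Z} H.~Zhu, \emph{Convergence for small-order derivatives of random polynomials with independent roots}, arXiv:2609.15984.

\end{thebibliography}
\end{document}
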